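# A short proof of the slow–fast alternative for damped second order evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi, Gobbino and Haraux proved that every decaying solution of
$$|u''+2\delta u'+Au|\le K_0\big(|u|^{1+p}+|A^{1/2}u|^{1+q}\big)$$
is zero, or decays no faster than $t^{-1/p}$, or is asymptotic to an exponentially decaying solution of the linear equation. We give a short proof of the full theorem. The dichotomy and the sharp estimate for slow solutions follow together from one observation: unless $u$ decays exponentially, the maximum of $e^{as}|u(s)|^{1+p}$ over a long interval $[0,t]$ can only be attained at $s=t$. No Dirichlet quotients, modified energies or invariant cones are needed.

## 1. The theorem, earlier proofs, and what is new

### Setting

Let $H\neq\{0\}$ be a real Hilbert space, let $A\ge0$ be self-adjoint on $H$, and let $\delta>0$. We assume that
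$$\sigma(A)\cap[0,\delta^2)\ \text{ is a finite set.}\tag{S}$$
This holds under the assumption of [1], which is that $\sigma(A)$ consists of eigenvalues without finite accumulation points. Multiplicities may be infinite.

The energy space is $X=D(A^{1/2})\times H$, with $\|(x,x')\|^2=|x|^2+|A^{1/2}x|^2+|x'|^2$. For $g\in C([0,\infty);H)$ we consider weak solutions $u\in C([0,\infty);D(A^{1/2}))\cap C^1([0,\infty);H)$ of
$$u''+2\delta u'+Au=g,\tag{1}$$
and we write $U=(u,u')$.

Let $\mathcal D$ be the set of real parts of the roots of $z^2-2\delta z+\lambda$, for $\lambda\in\sigma(A)$. It is a finite subset of $[0,2\delta]$. To each $r\in\mathcal D$ corresponds a subspace $X_r$ of $X$:

- If $r=\delta\pm\sqrt{\delta^2-\lambda}$ with $\lambda<\delta^2$, then $X_r=\{(x,-rx):x\in H_\lambda\}$, where $H_\lambda=\ker(A-\lambda)$.
- $X_\delta=X\cap(H'\times H')$, where $H'$ is the orthogonal complement of all the $H_\lambda$ with $\lambda<\delta^2$.

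As in [1, §2.3], a solution of (1) with $g=0$ is called *$r$-pure* if its initial data lie in $X_r$.

**Theorem 1** ([1, Theorem 3.1]). *Let $K_0\ge0$ and $p,q>0$. Let $u$ solve (1) with*
$$|g(t)|\le K_0\big(|u(t)|^{1+p}+|A^{1/2}u(t)|^{1+q}\big)\qquad(t\ge0),\tag{2}$$
*and assume that*
$$|u(t)|+|A^{1/2}u(t)|\to0\qquad(t\to\infty).\tag{3}$$
*Then exactly one of the following holds.*

**(Null)** *$u\equiv0$.*

**(Slow)** *There are $T_0\ge0$ and $M_1,M_2>0$ such that, for all $t\ge T_0$,*
$$|u(t)|\ge\frac{M_1}{(1+t)^{1/p}},\qquad |u'(t)|+|A^{1/2}u(t)|\le M_2|u(t)|^{1+p}.$$

**(Fast)** *There are $r_0\in\mathcal D$ with $r_0>0$, and a nonzero $r_0$-pure solution $v_0$, such that*
$$e^{\gamma t}\,\|U(t)-(v_0(t),v_0'(t))\|\to0\qquad\text{for all }\gamma<\min\{\beta_0,(1+p)r_0,(1+q)r_0\}.$$
*Here $\beta_0=\min\{r\in\mathcal D:r>r_0\}$, with $\min\emptyset=+\infty$.*

### Earlier proofs

Haraux [3] treated the scalar equation $u''+u'+|u|^pu=0$. Ghisi, Gobbino and Haraux proved the parabolic analogue of Theorem 1 in [2], and the theorem itself in [1]. I know of no other published proof in this generality. The recent work of Luo and Xiao [7] on slow solutions concerns a different problem, with damping $\alpha/t$.

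The main difficulty is to show that a solution which does not decay exponentially satisfies (Slow), with the optimal exponent $1+p$. Two methods are known for statements of this kind.

*Dirichlet quotients.* The proof in [1] builds a modified energy with a tuned cross term and derives a differential inequality for its quotient by $|u|^{2+d}$. It separates solutions by an auxiliary threshold exponent. It then runs a continuation argument with $d=p$, a second estimate with $d=2p$, and a further energy estimate on the other side of the threshold.

*The Merle–Zaag lemma* [4]. This ODE lemma shows that either the neutral or the stable component of a solution eventually dominates. Choi, McCann and Seis [5] use it to obtain a slow–fast dichotomy for fast diffusion. Choi and Hung [6] use it for elliptic and parabolic equations, and remark that their results extend to hyperbolic equations if all $C^s$ norms of the solution decay. To prove Theorem 1 this way, one needs an adapted norm in which the stable component satisfies a differential inequality, then the lemma, and then another argument to improve $o(|u|)$ to $O(|u|^{1+p})$.

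### What is new

The new argument is Step 1 of Section 3. It replaces all of the above by one use of Duhamel's formula and the first derivative test at a maximum point. It reaches the exponent $1+p$ directly, and it obtains the eventual nonvanishing of $u$ at the same time. Looking only at times where a running maximum is attained is in the spirit of Razumikhin's method for delay equations [9, Chapter 5]. I have not seen it used for this dichotomy.

Steps 2 and 3 use Gronwall's inequality and the Lyapunov–Perron formula. These ideas are classical (see [8]) and also appear in [1]. We give them in a shortened but complete form.

Section 4 proves the companion existence theorem of [1] from the same formula. Section 5 shows that (3) can be weakened, but not to $|u(t)|\to0$ alone. For the differential inequality, this answers a question left open in [1, §3].

We quote only textbook linear theory (see [10]). The homogeneous equation generates a $C_0$-group $S(t)$ on $X$. The solutions of (1) are exactly the functions given by Duhamel's formula
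$$U(t)=S(t)U(0)+\int_0^tS(t-s)(0,g(s))\,ds,\tag{4}$$
and they satisfy the energy identity
$$\frac{d}{dt}\|U\|^2=-4\delta|u'|^2+2\langle u',u+g\rangle.\tag{5}$$
The letter $C$ denotes positive constants independent of time.

## 2. The linear flow

By (S), $X$ is the orthogonal sum of $X_\delta$ and finitely many spaces $H_\lambda\times H_\lambda$ with $\lambda<\delta^2$. Each of the latter equals $X_r\oplus X_{r'}$, where $r\neq r'$ are the two corresponding roots. The projection onto $X_r$ is $(x,x')\mapsto(\xi,-r\xi)$, with $\xi=(x'+r'x)/(r'-r)$. Thus $X=\bigoplus_{r\in\mathcal D}X_r$, with bounded projections $P_r$ that commute with $S(t)$. Moreover,
$$\|S(t)P_r\|\le C(1+|t|)e^{-rt}\qquad(t\in\mathbb R).\tag{6}$$

For $r\neq\delta$ this is clear, because $S(t)=e^{-rt}$ on $X_r$. If $v$ is $\delta$-pure, then $w=e^{\delta t}v$ solves $w''+Bw=0$, where $B=A-\delta^2\ge0$ on $H'$. Hence $|w'|^2+|B^{1/2}w|^2$ is constant, and $|w|$ grows at most linearly in $|t|$. Since $|A^{1/2}w|^2=|B^{1/2}w|^2+\delta^2|w|^2$ and $e^{\delta t}v'=w'-\delta w$, this gives (6).

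For a continuous function $F$ on $[0,\infty)$ with values in $X$ or $H$, define its weighted norms and its *decay exponent* by
$$\|F\|_\gamma=\sup_{t\ge0}e^{\gamma t}\|F(t)\|,\qquad\rho(F)=\sup\{\gamma\in\mathbb R:\|F\|_\gamma<\infty\}.$$
Then $e^{\gamma t}\|F(t)\|\to0$ for every $\gamma<\rho(F)$. Also $\rho(F+G)\ge\min\{\rho(F),\rho(G)\}$, with equality if $\rho(F)\neq\rho(G)$.

For $W\in X_r$, applying (6) at time $-t$ gives $\|W\|\le C(1+t)e^{rt}\|S(t)W\|$ for $t\ge0$. So a nonzero $r$-pure solution has exponent exactly $r$, and therefore
$$\rho\big(S(\cdot)W\big)=\min\{r\in\mathcal D:P_rW\neq0\}\qquad(W\in X).\tag{7}$$

## 3. Proof of Theorem 1

The alternatives exclude each other. Indeed, (Null) implies $\rho(U)=\infty$, (Slow) implies $\rho(U)\le0$, and (Fast) implies $\rho(U)=r_0\in(0,\infty)$. We show that one of them holds.

### Step 1. Either $\rho(U)>0$ or (Slow) holds.

Fix $a>0$ such that $2a<r$ for every nonzero $r\in\mathcal D$. Put
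$$E=|u'|+|A^{1/2}u|,\qquad y=|u|^{1+p},$$
and for any continuous function $h$ write
$$h^*(t)=\max_{0\le s\le t}e^{as}|h(s)|.$$

A component of $U$ in $X_0=\ker A\times\{0\}$ does not contribute to $E$, so $E\le2\|\sum_{r>0}P_rU\|$. By (4) and (6),
$$E(t)\le Ce^{-2at}\|U(0)\|+C\int_0^te^{-2a(t-s)}|g(s)|\,ds.$$
The integral is at most $a^{-1}e^{-at}g^*(t)$. Hence
$$E^*\le N\big(\|U(0)\|+g^*\big),\tag{8}$$
where $N>0$ depends only on $A$ and $\delta$.

By (3), $K_0|A^{1/2}u(t)|^q\le\frac1{2N}$ for large $t$. So (2) gives $g^*\le C+K_0y^*+\frac1{2N}E^*$, where $C$ accounts for a bounded initial interval. Insert this in (8) and absorb the last term. For some constant $M>0$ we obtain
$$E^*(t)\le M\max\{1,y^*(t)\}\qquad(t\ge0).\tag{9}$$

If $y^*$ is bounded, then so is $E^*$, and $\rho(U)\ge a/(1+p)>0$.

Suppose instead that $y^*(t)\to\infty$. For each $t$, choose $\tau=\tau(t)\in[0,t]$ with $e^{a\tau}y(\tau)=y^*(t)$. Then $\tau\to\infty$ as $t\to\infty$. For large $t$ we have $y^*(t)\ge1$, so $u(\tau)\neq0$, and (9) gives
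$$E(\tau)\le e^{-a\tau}E^*(t)\le Me^{-a\tau}y^*(t)=M|u(\tau)|^{1+p}.\tag{10}$$
The logarithmic derivative of $e^{as}y(s)$ at $s=\tau$ is therefore
$$a+(1+p)\frac{\langle u'(\tau),u(\tau)\rangle}{|u(\tau)|^2}\ \ge\ a-(1+p)M|u(\tau)|^p.$$
This is positive for large $t$, because $u(\tau)\to0$. But a maximum point on $[0,t]$ at which the derivative is positive must be the right endpoint. Hence $\tau=t$ for all large $t$, say for $t\ge T_0$.

Thus for $t\ge T_0$ we have $u(t)\neq0$, and (10) is the second inequality of (Slow). It implies
$$\big(|u|^{-p}\big)'\le p\,|u'|\,|u|^{-1-p}\le pM\qquad(t\ge T_0),$$
and integration gives the first.

### Step 2. Either $\rho(U)<\infty$ or (Null) holds.

By (2) and (3), $|g|\le C\|U\|$. So (5) gives $(\|U\|^2)'\ge-C\|U\|^2$, which means that $e^{Ct}\|U(t)\|^2$ is nondecreasing. If $\rho(U)=\infty$, this nonnegative function tends to $0$, and so it vanishes identically.

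### Step 3. If $0<\rho(U)<\infty$, then (Fast) holds.

Put $r_0=\rho(U)$ and $\kappa=(1+\min\{p,q\})r_0$. By (2), $\rho(g)\ge\kappa>r_0$. Define
$$(\mathcal G_\kappa g)(t)=\sum_{r\ge\kappa}\int_0^tS(t-s)P_r(0,g(s))\,ds-\sum_{r<\kappa}\int_t^\infty S(t-s)P_r(0,g(s))\,ds,\tag{11}$$
where $r$ ranges over $\mathcal D$.

Let $\gamma<\kappa$ be such that $\mathcal D\cap[\gamma,\kappa)=\emptyset$. By (6), the integral with index $r$ converges absolutely, and its norm is at most
$$C\|g\|_\gamma\,e^{-\gamma t}\int_0^\infty(1+s)e^{-|r-\gamma|s}\,ds.$$
Hence
$$\|\mathcal G_\kappa g\|_\gamma\le C_\gamma\|g\|_\gamma.\tag{12}$$
Since $\mathcal D$ is finite, this applies to all $\gamma<\kappa$ close to $\kappa$. Therefore $\rho(\mathcal G_\kappa g)\ge\kappa$.

Writing $-\int_t^\infty=\int_0^t-\int_0^\infty$ in (11) shows that $\mathcal G_\kappa g$ satisfies (4). So, with $W=U(0)-(\mathcal G_\kappa g)(0)$,
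$$U=S(\cdot)W+\mathcal G_\kappa g.$$
The last term has exponent larger than $r_0=\rho(U)$, so $\rho(S(\cdot)W)=r_0$. By (7), $r_0$ belongs to $\mathcal D$ and is the least $r$ with $P_rW\ne0$.

Thus $(v_0,v_0')=S(\cdot)P_{r_0}W$ defines a nonzero $r_0$-pure solution. The difference
$$U-(v_0,v_0')=\sum_{r>r_0}S(\cdot)P_rW+\mathcal G_\kappa g$$
has exponent at least $\min\{\beta_0,\kappa\}$. This is (Fast), and Theorem 1 is proved. ∎

## 4. Existence of fast solutions

For completeness we also prove the second abstract result of [1]. As there, the proof is a contraction argument.

**Theorem 2** ([1, Theorem 3.6]). *Let $f$ map the open ball of radius $R_0>0$ about $0$ in $D(A^{1/2})$ into $H$. Assume that $f(0)=0$ and that, for some $p>0$ and $L\ge0$,*
$$|f(x)-f(\tilde x)|\le L\big(|x|^p_{D(A^{1/2})}+|\tilde x|^p_{D(A^{1/2})}\big)|x-\tilde x|_{D(A^{1/2})}.$$
*For each positive $r_0\in\mathcal D$ there is $\varepsilon_0>0$ with the following property. If $V\in X_{r_0}$ and $Z\in\bigoplus_{r>r_0}X_r$ satisfy $\|V\|+\|Z\|\le\varepsilon_0$, then $u''+2\delta u'+Au=f(u)$ has a global solution with*
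$$U(0)-V-Z\in\bigoplus_{r\le r_0}X_r,\qquad e^{r_0t}\|U(t)-S(t)V\|\to0.$$

*Proof.* Choose $\gamma$ with $r_0<\gamma<\min\{\beta_0,(1+p)r_0\}$, and put $b=\gamma/(1+p)\in(0,r_0)$. Let $\mathcal G$ be the operator (11) with $\kappa=\beta_0$, where $\kappa=\infty$ is allowed. Since $\mathcal D\cap[\gamma,\beta_0)=\emptyset$, estimate (12) holds for every continuous $g$ with $\|g\|_\gamma<\infty$.

Fix $\eta\in(0,R_0)$ with $2LC_\gamma\eta^p\le\frac12$. On the complete metric space $\{U\in C([0,\infty);X):\|U\|_b\le\eta\}$ define
$$\Phi(U)=S(\cdot)(V+Z)+\mathcal Gf(u),$$
where $u$ is the first component of $U$. Since $\gamma=(1+p)b>b$,
$$\|\Phi(U)-\Phi(\tilde U)\|_b\le C_\gamma\|f(u)-f(\tilde u)\|_\gamma\le2LC_\gamma\eta^p\|U-\tilde U\|_b\le\tfrac12\|U-\tilde U\|_b.$$
By (6), $\|\Phi(0)\|_b\le C\varepsilon_0\le\eta/2$ if $\varepsilon_0$ is small. So $\Phi$ is a contraction of the space into itself.

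Its fixed point $U$ satisfies (4) with $g=f(u)$, so it is a solution. By (11), $U(0)-V-Z=(\mathcal Gf(u))(0)$ lies in $\bigoplus_{r\le r_0}X_r$. Finally, $U-S(\cdot)V=S(\cdot)Z+\mathcal Gf(u)$ has exponent at least $\gamma>r_0$. ∎

## 5. The decay hypothesis

It is asked in [1, §3] whether the alternative survives when (3) is replaced by decay in $H$ alone.

**Proposition 3.** *Theorem 1 remains true if (3) is replaced by*
$$|u(t)|\to0\quad\text{and}\quad\limsup_{t\to\infty}K_0|A^{1/2}u(t)|^q<\frac1{2N},$$
*with $N=N(A,\delta)$ as in (8). It is false in general under the hypothesis $|u(t)|\to0$ alone, for any given $\delta,K_0,p,q>0$.*

*Proof.* The two displayed conditions are all that Section 3 uses of (3).

For the counterexample, let $H$ be the space of square summable complex sequences $(x_k)_{k\ge1}$, regarded as a real Hilbert space, and let $(Ax)_k=k^2x_k$. Choose a real $\chi\in C_c^\infty((-2,0))$ with $\sum_{k\in\mathbb Z}\chi(t-k)^2\equiv1$. For $c>0$ and $t\ge0$ set
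$$u_k(t)=\frac ck\,\chi(t-k)\,e^{ikt}.$$
Only the indices with $t<k<t+2$ contribute, and there are at most two of them. So $|A^{1/2}u(t)|\equiv c$, while $|u(t)|\le c/t\to0$.

The function $u$ solves (1) with
$$g_k(t)=c\,e^{ikt}\Big[\frac{\chi''+2\delta\chi'}{k}+2i(\chi'+\delta\chi)\Big](t-k).$$
Hence $|g|\le Cc$, with $C$ independent of $c$, and (2) holds as soon as $K_0c^q\ge C$. Since $|u|\to0$, each of the three alternatives would force $|A^{1/2}u|\to0$. So none of them holds. ∎

This example concerns the differential inequality (2), which is the setting of Theorem 1. It does not decide the question for particular autonomous equations.
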